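# Many-body resonances violate Mott's law in the random-field XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite-temperature a.c. conductivity of the strongly disordered XXZ chain exceeds Mott's law by a power of frequency. In particular, if $\sigma(\omega)\sim\omega^\alpha$ at low frequency, then $\alpha\le 2-c_*/\ln(W/J)$. Here $W$ is the disorder strength, $J$ is the exchange, and $c_*>0$ is an absolute constant. The result holds for the nearest-neighbor chain with uniform couplings, including the Heisenberg point, and is uniform in system size. It assumes neither many-body localization nor any property of level statistics. The proof constructs exponentially many multi-spin resonances and bounds their splittings from below. The same resonances limit how fast spin autocorrelations can saturate.

## I. Introduction

An Anderson insulator absorbs low-frequency radiation through rare pairs of nearly degenerate orbitals. In one dimension this gives Mott's law, $\sigma\sim\omega^2\ln^2\omega$ [1]; an upper bound with one more logarithm was proved in Ref. [2]. Gopalakrishnan, Müller, Khemani, Knap, Demler and Huse [3] argued that interactions change the power, because exponentially many rearrangements of a given size can resonate. For the many-body localized (MBL) phase they predicted $\sigma\sim\omega^\alpha$ with $1\le\alpha<2$, and $2-\alpha\sim1/\ln(W/J)$ at strong disorder. Resonance counting has since become a standard description of disordered chains [4–6].

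That prediction rests on three assumptions:

- **The whole chain has local integrals of motion ("l-bits").** This has been contested [7], and the available proofs require a hypothesis on level statistics [8,9].
- **Tunneling amplitudes do not cancel at resonance.** Each amplitude sums terms of both signs to all orders, and for free fermions the multi-particle amplitudes cancel exactly.
- **A resonance survives contact with an infinite chain**, which may contain thermal regions.

The closest unconditional result, due to De Roeck, Giacomin, Huveneers and Prośniak [10], bounds transport from above. We know of no proof that the XXZ chain violates Mott's law.

In this work we give such a proof, for the model simulated in Ref. [3] and without any of the three assumptions.

**Theorem.** *There is an absolute constant $c_*>0$ with the following property. Fix $J_z/J\neq0$, let $W/J$ exceed a threshold depending only on $J_z/J$, and put $\phi=c_*/\ln(W/J)$. In units $W=1$, for all sufficiently small $\omega$ and all chain lengths $M\ge C\ln(1/\omega)$, the disorder-averaged infinite-temperature conductivity obeys*

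$$\int_\omega^{\omega^{1/3}}\frac{T\sigma(\nu)}{\nu^3}\,d\nu\ \ge\ \omega^{-\phi}. \tag{1}$$

The integral counts resonances by their splitting, and Mott's law would make it of order $\ln^3(1/\omega)$. The bound passes to any weak limit $M\to\infty$, because the interval is closed. It excludes every low-frequency bound $T\sigma(\nu)\le C\nu^\alpha$ with $\alpha>2-\phi$.

The mechanism is the one proposed in Ref. [3]. Our starting point is the theorem of Ref. [10] that rare segments have l-bits, and as in that work we use such segments as barriers. The new steps exclude cancellations. We first bound from below the amplitude for a particle to cross a segment while rearranging it, a form of inelastic cotunneling [12]. This is done at complex energy, where there are no small denominators. We then join segments across short stretches that contain no particles, where the junction becomes a one-particle problem.

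Section II specifies the model and the imported result. Section III finds many transitions in one segment, and Sec. IV combines them into resonances. Section V proves the theorem, Sec. VI treats relaxation, and Sec. VII discusses the scope of the results. Four technical arguments are in the appendices.

## II. Assumptions

We consider an open chain of $M$ spins,

$$H=\frac J2\sum_x(S_x^+S_{x+1}^-+\text{h.c.})+J_z\sum_xS_x^zS_{x+1}^z+\sum_xh_xS_x^z,$$

with $J>0$ and independent $h_x$ uniform on $[-W,W]$. Set $W=1$, $a_x=S_x^-$, $n_x=a_x^\dagger a_x$, $\gamma=J/2$ and $u=2J_z/J$. Then

$$H=\sum_xh_xn_x+\gamma\sum_xV_x,\qquad V_x=a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x+u\,n_xn_{x+1}. \tag{2}$$

We have dropped a constant, a multiple of the conserved number $N$, and extra fields on the two end sites; none enters the argument. With $X=\sum_x xn_x$ and $\mathcal J=i[H,X]$, the Kubo formula defines the measure

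$$T\sigma(\nu)=\frac1{M2^M}\,\mathbb E\sum_{m,n}|\mathcal J_{mn}|^2\,\delta(\nu-E_m+E_n). \tag{3}$$

We write $H_I$ and $N_I$ for restrictions to an interval, and $\mathcal L=[H,\cdot\,]$. The operator norm is $\|\cdot\|$, and $\langle A,B\rangle$ is the normalized trace of $A^\dagger B$, with norm $\|\cdot\|_2$. The normalized partial trace over the complement of $I$ is $\mathsf E_I$. Constants $c,C$ may depend on $u$ but not on $\gamma$ or on lengths. The symbol $o(1)$ means small as $\gamma\to0$, uniformly in lengths.

We import one multiscale result.

**Nonresonant segments** (Ref. [10], Sec. 4.1, Proposition 13 and Sec. 17). *On $\ell'$ sites let*

$$H'=\sum_x\theta_xZ_x+\sum_I(\tilde\gamma/2)^{|I|}W_I .$$

*Here $Z_x$ are Pauli matrices, $\theta_x$ are independent and uniform on $[0,1]$, and $W_I$ is Hermitian, supported on the interval $I$, with $\|W_I\|\le1$. Fix $\mu',\eta'>0$. For sufficiently small $\tilde\gamma$ and every $\ell'$, with probability at least $e^{-\eta'\ell'}$, a convergent product of unitaries $\exp\sum_IA_I^{(k)}$, $k=0,1,\dots$, diagonalizes $H'$. Each $A_I^{(k)}$ is supported on $I$, and for a fixed $\beta\in[\frac12,1)$,*

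$$\|A_I^{(k)}\|\le\tilde\gamma^{(1-\mu')\max\{|I|,\,\beta(1+\beta)^k\}}. \tag{4}$$

In Ref. [10] the base of this exponential is written as $\tilde\gamma$ divided by two auxiliary parameters, which are chosen small before $\tilde\gamma$ is (see also Table I of Ref. [11]). We need this quantitative form, since the headline theorem of Ref. [10] leaves the decay exponent unspecified. Appendix A deduces the following.

**Lemma 1.** *Fix $\mu,\eta>0$ and put $\lambda=\gamma^{1-\mu}$. For small $\gamma$, a segment of any length $\ell$ is good with probability at least $e^{-\eta\ell}$. "Good" means that a number-conserving unitary $U$ makes $D=U^\dagger HU$ diagonal, and that for each single-site $O$ with $\|O\|\le1$, both $\hat O=U^\dagger OU$ and $\hat O=UOU^\dagger$ satisfy*

$$\|\hat O-O\|=o(1),\qquad\|[\hat O,O']\|\le\lambda^d\|O'\| \tag{5}$$

*whenever $O'$ is supported at distance at least $d\ge1$ from $O$.*

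The l-bits of a good segment are $\tau_x=Un_xU^\dagger$. We label its eigenstates $|j\rangle$ by their values $j_x\in\{0,1\}$ and call the energies $E(j)$. Averaging (5) over unitaries $O'$ shows that $\hat O$ can be truncated to distances below $d$ with error $\lambda^d$. Also, $|\langle k|O|j\rangle|\le\lambda^d$ if $k$ and $j$ differ at distance $d$ from $O$. Appendix A shows in addition that

$$E(j+e_x)-E(j)=h_x+o(1),\qquad\sum_{y\le x}\tau_y=N_{\le x}+o(1), \tag{6}$$

where $j+e_x$ is $j$ with the empty l-bit $x$ filled.

We fix the absolute constants

$$c_0=\tfrac1{8000},\quad s=(c_0/e)^2,\quad\delta=\tfrac s{100},\quad\mu=\tfrac\delta{100},\quad\eta=\tfrac\delta{1000}.$$

For a segment length $\ell$ we put $\rho=\lceil\delta\ell\rceil$ and $\varpi=e^{-\delta\ell}$. We take $\gamma$ small and then $\ell$ large. A factor $C^\ell$ can therefore be absorbed into any fixed small power of $\gamma^{-\ell}$.

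## III. Many-body transitions in a good segment

### A. Cotunneling amplitudes

On a good segment $[1,\ell]$, define

$$\mathcal T_{kj}(z)=\langle k|\,[(z-\mathcal L)^{-1}a_1^\dagger,\ a_\ell]\,|j\rangle,\qquad\operatorname{Im}z>0 .$$

This is the amplitude for a particle of energy $z$ to cross the segment and take it from $j$ to $k$.

A *move* changes two neighboring l-bits from $01$ to $10$. We call $(k,j)$ *admissible* if three conditions hold:

- $k$ arises from $j$ by moves on disjoint pairs of sites;
- both configurations are empty on the first and last $3\rho$ sites;
- the energies $\Omega_x=E(k_{\le x}j_{>x})-E(j)$ of the hybrid configurations satisfy $|\Omega_x|\le6$ for all $x$.

**Lemma 2.** *For an admissible pair,*

$$|\mathcal T_{kj}(i)|\ge c^\ell\gamma^{\ell-1},\qquad|\mathcal T_{kj}(z)|\le(C/\operatorname{Im}z)^\ell\gamma^{\ell-1}.$$

The proof is in Appendix B. It is the only place where $u\ne0$ is used.

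To count admissible pairs, divide the intervals $(3\rho,\ell/2]$ and $(\ell/2,\ell-3\rho]$ into groups of four sites. Call a group *two-way* if its fields obey $h_1-h_2\ge\frac12$ and $h_3-h_4\le-\frac12$, which has probability $(9/32)^2$. By Hoeffding's inequality, each half contains at least $\ell/400$ two-way groups, except with probability $2e^{-\ell/20000}$. We also require all fields to lie at least $2\varpi$ from $\pm1$, which fails with probability at most $2\ell\varpi$. Both exceptions are much rarer than goodness, so all requirements hold together with probability at least $\frac12e^{-\eta\ell}$.

Of the $2^{\ell-6\rho}$ configurations $j$ with empty ends, at least half read $0101$ on at least $c_0\ell$ two-way groups in each half. Select $m=\lfloor s\ell\rfloor$ of these groups in each half. By (6), each selected group offers one move that raises the energy and one that lowers it.

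Going from left to right, make in each selected group the move whose sign opposes the accumulated energy change. This keeps $|\Omega_x|\le6$. We obtain at least

$$2^{\ell-6\rho-1}\binom{\lceil c_0\ell\rceil}{m}^2 \tag{7}$$

admissible pairs.

### B. Transitions driven from an edge

Consider configurations $l^\pm$ with $N(l^+)=N(l^-)+1$. Their *range* $d$ is the last site at which they differ. Their *flux* through the bond $(b,b+1)$ is $\Phi_b=N_{>b}(l^+)-N_{>b}(l^-)$. We call the transition *usable* if:

1. $d\ge\ell/2$, and both configurations are empty on the first and last $2\rho$ sites;
2. $|\langle l^-|a_1|l^+\rangle|\ge\gamma^{d+3\mu\ell}$;
3. $\Phi_b$ and $\Phi_{b+1}$ do not both vanish when $b+1\le d-3\mu\ell$.

The same definition applies at the right edge, after reflection.

**Lemma 3.** *At one of the two edges, the expected number of usable transitions is at least $2^\ell e^{(s-5\delta)\ell}$. Only segments meeting the requirements of Sec. III A are counted.*

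*Proof.* Take an admissible pair and insert eigenstates:

$$\mathcal T_{kj}(z)=\sum_l\frac{\langle k|a_1^\dagger|l\rangle\langle l|a_\ell|j\rangle}{z-E(k)+E(l)}-\sum_l\frac{\langle k|a_\ell|l\rangle\langle l|a_1^\dagger|j\rangle}{z-E(l)+E(j)}. \tag{8}$$

Call a term exceptional if one of its two factors changes only the $3\rho$ sites nearest its own edge. Those sites are empty in $j$ and $k$. Number conservation therefore leaves at most $6\rho$ exceptional terms, with $l=j+e_x$ or $l=k+e_x$. They sum to a rational function $p/q$ with real poles, where $p$ and $q$ have degree at most $6\rho$.

Let $\Theta$ be the sum of the moduli of the other numerators. For $K\ge1$, on the disc $|z-2iK|\le K$ we have $|q(z)|\le(4K)^{6\rho}|q(i)|$. The growth bound for polynomials outside a disc gives $|p(i)|\le2^{6\rho}\max_{\rm disc}|p|$. Lemma 2 then yields

$$c^\ell\gamma^{\ell-1}\le\Theta+(8K)^{6\rho}\big[(C/K)^\ell\gamma^{\ell-1}+\Theta\big].$$

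Taking $K$ a large constant gives $\Theta\ge C^{-\ell}\gamma^{\ell-1}$. Some nonexceptional numerator therefore has modulus at least $\gamma^{(1+\mu)\ell}$.

In that term, the left-edge operator connects $l$ to one of $j,k$, say $j_1$, with range $d>3\rho$. The right-edge operator connects $l$ to the other, $j_2$, with range $d'>3\rho$ measured from the right. The numerator is at most $\lambda^{d+d'-2}$, so $d+d'\le\ell+3\mu\ell$.

Now $l=j_2$ on $[1,\ell-d']$. Hence for $b\le\ell-d'$ the left transition has $\Phi_b=0$ on bonds where a move was made, and $\Phi_b=1$ on all other bonds. For $b\ge d$ it has $\Phi_b=0$. No two consecutive bonds both carry a move, so $d+d'\ge\ell$.

Suppose that $d\ge\ell/2$; otherwise interchange the edges. Properties 1 and 3 follow from $d'>3\rho$ and $\ell-d'\ge d-3\mu\ell$. The left matrix element is at least $\gamma^{(1+\mu)\ell}/\lambda^{d'-1}\ge\gamma^{d+3\mu\ell}$, which is property 2.

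Finally we bound how many admissible pairs give the same transition. The transition, the value of $d'$, and the choice of sum in (8) determine $j_1$. They also determine $j_2$ on $[1,\ell/2-3\mu\ell]$. At most $C2^{3\mu\ell}\binom\ell m$ placements of the other moves remain. Moreover,

$$\binom{\lceil c_0\ell\rceil}{m}^2\Big/\binom\ell m\ \ge\ \Big(\frac{c_0^2\ell}{em}\Big)^m\ge e^m .$$

Combining this with (7) and the probability $\frac12e^{-\eta\ell}$ proves the lemma. ∎

## IV. Many-body Mott resonances

### A. Matching two segments

Assign to each usable transition its energy $E(l^+)-E(l^-)$ and its dipole moment

$$P=\sum_xx\big(\langle l^+|n_x|l^+\rangle-\langle l^-|n_x|l^-\rangle\big),$$

with $x$ measured from the usable edge. Sort the energies into bins of width $\varpi$ and the moments into bins of width $\frac14$. There are at most $C\ell^3/\varpi$ joint bins. We fix one whose expected population is at least $2^\ell e^{(s-7\delta)\ell}$, and let $P_0$ be its central moment. We choose $w\in\{1,2\}$ such that $|2P_0+w-1|\ge\frac12$.

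A *cell* $\Lambda$ consists of the following pieces, in order:

$$B_-\ \big|\ \text{one site}\ \big|\ S_-\ \big|\ w\text{ sites}\ \big|\ S_+\ \big|\ \text{one site}\ \big|\ B_+ .$$

The segments $S_\pm$ have length $\ell$, with their usable edges facing the center. The buffers $B_\pm$ have length $L=320\ell$. We require all four to be good. The remaining sites are *free*: nothing is required of their fields. Put $\mathsf D=2^{|\Lambda|}$ and $g=\mathsf D^{-10}$. In this section $D$ denotes the sum of the four diagonalized segment Hamiltonians.

Choose a transition from the fixed bin in each of $S_\pm$. Choose also any buffer configurations that are empty on their innermost $\rho$ sites. With the free sites empty, these data define a *candidate pair*

$$|1\rangle=(l^+\text{ in }S_-,\ l^-\text{ in }S_+),\qquad|2\rangle=(l^-\text{ in }S_-,\ l^+\text{ in }S_+).$$

One particle has crossed the center and both segments have rearranged. By construction,

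$$|D_1-D_2|\le\varpi,\qquad|X_{22}-X_{11}|=|P_-+P_++w-1|\ge\tfrac14 .$$

We tune the pair by adding a common shift $v$ to the fields of $S_+$. This leaves the l-bits unchanged and makes the pair degenerate at $v_0=D_1-D_2$.

Appendix C shows that, outside an event of probability $C|\Lambda|^2\mathsf D^{-4}$, every candidate pair is isolated at its $v_0$: all other configurations with empty free sites lie at least $g$ away in energy. We discard that event. Since the four segments are independent, the expected number of remaining candidate pairs is at least

$$\mathsf D\,e^{(2s-17\delta)\ell}. \tag{9}$$

### B. The tunneling amplitude

Fix a candidate pair, with ranges $d_\pm$. A *junction zone* consists of the free sites of one junction and the $\rho$ l-bits on each side of them.

In the l-bit basis write $H_\Lambda=H_0+V$. Here $V$ contains those matrix elements of the six segment-to-free-site bonds that change an l-bit deeper than $\rho$ inside a segment. We call such an element a *step*; its range $r>\rho$ is the depth of the deepest change. By (5), a step is at most $C\lambda^{r-1}$, and $\|V\|\le C\lambda^\rho$.

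The operator $H_0$ conserves the particle number in each zone and every l-bit outside the zones. All zones are empty in $|1\rangle$ and $|2\rangle$, so these are eigenvectors of $H_0$. After subtracting a $v$-dependent constant, their energies are $E_0$ and $E_0+v-v_0$. Let $Q$ project onto their orthogonal complement.

**The resolvent.** At $v=v_0$, split $Q$ according to whether the free sites are all empty. On the empty part, $H_0-E_0$ is diagonal with inverse bounded by $1/g$.

Shifting all free fields by $\zeta$ adds $\zeta N_F$ to the Schur complement on the other part, where their occupation $N_F$ is at least 1. That complement has the form $N_F^{1/2}(\zeta+S)N_F^{1/2}$ with $S$ Hermitian. Its inverse is bounded by $1/g$ outside a set of $\zeta$ of measure $2g\mathsf D$. So, for at least half of the free fields,

$$G_0=Q(E-H_0)^{-1}Q\quad\text{obeys}\quad\|G_0\|\le Cg^{-3} \tag{10}$$

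at $(E,v)=(E_0,v_0)$. By a Neumann series, (10) then holds throughout the window $|E-E_0|,|v-v_0|\le g^4$. We fix such free fields.

In this window the self-energy of the pair is the convergent series

$$\Sigma(E,v)=\sum_{p\ge1}V(G_0V)^p,$$

restricted to the span of $|1\rangle,|2\rangle$. There is no first-order term, because the free sites are empty in both states. The norm of $\Sigma$ and of its first derivatives is at most $\gamma^\rho$.

Expand $\Sigma_{21}$ into paths of steps. Each step brings a factor of at most $C\mathsf D^2g^{-3}\le C^\ell$ from the resolvent and the sums over configurations. All paths of total range at least $R$ therefore contribute at most $\gamma^{(1-2\mu)R}$.

**Long paths.** In $S_\pm$, let $r_{\rm in}$ and $r_{\rm out}$ be the largest ranges of steps from the central and outer edges. Set either equal to $\rho$ if there is no such step.

Suppose $r_{\rm in}<d_\pm$. Then an outer step must change site $d_\pm$, so $r_{\rm out}>\ell-d_\pm$. The bonds $r_{\rm in}\le b\le\ell-r_{\rm out}$ carry no net flux. With property 3, these facts force $r_{\rm in}+r_{\rm out}\ge\ell-3\mu\ell$. The steps in this segment then have total range at least

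$$\ell-3\mu\ell-\rho\ \ge\ d_\pm+\rho/2 .$$

If instead $r_{\rm in}\ge d_\pm$ in both segments, any third step adds more than $\rho$. Thus every path has total range at least $d_-+d_++\rho/2$, unless it consists of exactly one step at each central edge. The long paths sum to at most $\gamma^{d_-+d_++40\mu\ell}$.

**Two-step paths.** The first step must move a particle from its segment onto a free site. Outside the zones, that segment must then already agree with $|2\rangle$.

This is impossible for $S_+$, which has to gain a particle. For $S_-$ it forces the configuration to be exactly $l^-$, since all particles of $l^-$ lie outside the zones. Likewise, the second step must take $S_+$ exactly from $l^-$ to $l^+$. The two-step contribution is therefore a single product,

$$\gamma^2\,\langle l^+|a_1^\dagger|l^-\rangle_{S_+}\ \mathcal G\ \langle l^-|a_1|l^+\rangle_{S_-}.$$

Here $\mathcal G$ is the element of $G_0$ between the first and last central free sites, with exactly one particle in the central zone.

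Eliminating the positions of this particle inside the segments gives

$$\mathcal G=\frac1{m_1}\quad(w=1),\qquad\mathcal G=\frac{\gamma}{m_1m_2-\gamma^2}\quad(w=2).$$

The eliminated configurations have empty free sites, so their energy denominators are at least $g/2$. Hence $|m_{1,2}|\le C/g$ and $|\mathcal G|\ge c\gamma g^2$.

By property 2, the two-step term is at least $\gamma^{d_-+d_++7\mu\ell}$, so it dominates the long paths. Since $\ell/2\le d_\pm\le\ell-2\rho$, throughout the window

$$\gamma^{2\ell}\le|\Sigma_{21}|\le\gamma^{0.9\ell}. \tag{11}$$

### C. Hybridization

The eigenvalues of $H_\Lambda$ in the window are the solutions of $\det[\mathcal M(E,v)-E]=0$, where

$$\mathcal M=\operatorname{diag}(E_0,\ E_0+v-v_0)+\Sigma .$$

Each of the two eigenvalues of $\mathcal M$ is a contraction as a function of $E$, so there are exactly two solutions. The $Q$ components of the corresponding eigenvectors $\Psi_\pm$ have norm at most $\gamma^{\rho/2}$.

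The contraction principle also gives a point $(E_*,v_*)$, within $2\gamma^\rho$ of $(E_0,v_0)$, at which $\mathcal M_{11}=\mathcal M_{22}=E_*$. Put $t=|\Sigma_{21}(E_*,v_*)|$. Up to a phase of $|2\rangle$,

$$\mathcal M-E_*=\begin{pmatrix}0&t\\t&v-v_*\end{pmatrix}+O\big(\gamma^\rho(|E-E_*|+|v-v_*|)\big).$$

For $|v-v_*|\le t/10$, the splitting $\Omega$ therefore lies in $[t,3t]$. Both $\Psi_\pm$ have weight at least $0.45$ on each of $|1\rangle$ and $|2\rangle$, so $\Psi_+$ determines the candidate pair. No other eigenvalue lies within $g^4/2$ of these two.

Let $Y=N_{S_+}/\ell$. Both $X$ and $Y$ conserve the number in each segment, so they are diagonal on the span of $|1\rangle,|2\rangle$. It follows that

$$|X_{+-}|\ge\tfrac1{10},\qquad|Y_{+-}|\ge\tfrac1{3\ell}. \tag{12}$$

## V. Conductivity of the full chain

Take a smooth $f$ with $0\le f\le1$, supported in $[\frac12,4]$ and equal to 1 on $[1,2]$. Put $f_q(\nu)=f(2^q\nu)$ for the integers $q$ with $\gamma^{2\ell}/2\le2^{-q}\le3\gamma^{0.9\ell}$. For a cell with good buffers define

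$$G_q=[Y,\ f_q(\mathcal L_\Lambda)\mathcal J_\Lambda],$$

and put $G_q=0$ otherwise.

If $M\ge3|\Lambda|$, we can place at least $M/(3|\Lambda|)$ cells in the chain, separated by two sites and away from its ends. Appendix D shows that, whatever the fields elsewhere,

$$\|f_q(\mathcal L)\mathcal J\|_2^2\ \ge\ \sum_{\rm cells}\|G_q\|_2^2-M\gamma^{15\ell}. \tag{13}$$

Consider a resonance of Sec. IV C and the $q$ with $1\le2^q\Omega<2$. The two levels are isolated and $f_q$ selects positive frequencies. Only $\Psi_-$ therefore contributes as an intermediate state to

$$|\langle\Psi_+|G_q|\Psi_+\rangle|=\Omega\,|X_{+-}|\,|Y_{+-}| .$$

By (12), this resonance adds at least $c/(\mathsf D\ell^2t)$ to $\sum_q2^{3q}\|G_q\|_2^2$. Different candidate pairs contribute through different diagonal entries.

Next we average over the shift. The fields of $S_+$ were kept $2\varpi$ away from $\pm1$, so shifts with $|v|\le2\varpi$ stay inside the support of the uniform distribution. The expectation of any nonnegative quantity is thus at least its average over these shifted realizations.

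Each candidate pair resonates on an interval of $v$ of length $t/5$, which cancels the factor $1/t$. With (9),

$$\mathbb E\sum_q2^{3q}\|G_q\|_2^2\ \ge\ c\,\ell^{-2}e^{(2s-17\delta)\ell}. \tag{14}$$

Multiply (13) by $2^{3q}/M$, sum over $q$, and take expectations. The error term is negligible, because $2^{3q}\le8\gamma^{-6\ell}$. Each frequency lies in the support of at most four $f_q$, and there $2^q\le4/\nu$. Thus for large $\ell$,

$$\int_{\gamma^{2\ell}/4}^{12\gamma^{0.9\ell}}\frac{T\sigma(\nu)}{\nu^3}\,d\nu\ \ge\ e^{s\ell}.$$

Given a small $\omega$, let $\ell$ be the largest integer with $\gamma^{2\ell}\ge4\omega$. The range of integration then lies inside $[\omega,\omega^{1/3}]$. Moreover,

$$\ell\ \ge\ \frac{\ln(1/\omega)}{3\ln(1/\gamma)}\ \ge\ \frac{\ln(1/\omega)}{6\ln(W/J)} .$$

This proves (1) with $c_*=s/6$. ∎

## VI. Experimental aspects

Cold-atom experiments usually measure density relaxation, and the same resonances constrain it. Let $S(\nu)$ be the spectral measure of $S^z_x$, averaged over sites and disorder.

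For each cell, $\sum_{x\in S_+}\|f_q(\mathcal L)n_x\|_2^2\ge\ell\|f_q(\mathcal L)Y\|_2^2$. When the buffers are good, Appendix D allows us to replace $\mathcal L$ by $\mathcal L_\Lambda$ on the right. Each resonance then contributes $|Y_{+-}|^2/\mathsf D$ to $\|f_q(\mathcal L_\Lambda)Y\|_2^2$. Repeating Sec. V with weights $2^q$ gives, under the hypotheses of the theorem,

$$\int_\omega^{\omega^{1/3}}\frac{S(\nu)}{\nu}\,d\nu\ \ge\ \omega^{-\phi}. \tag{15}$$

The spectral density is therefore unbounded near zero frequency, even after any zero-frequency peak is removed.

Let $\bar C(t)=\int S(\nu)e^{-\nu^2t^2}d\nu$ be the Gaussian time average of the autocorrelation in the infinite chain. Suppose $\bar C(t)-\bar C(\infty)\le Ct^{-\vartheta}$. Then the spectral weight in $(0,\omega]$ is at most $C\omega^\vartheta$, and (15) forces $\vartheta\le1-\phi$. This is a rigorous one-sided version of the relaxation law $t^{1-\alpha}$ proposed in Ref. [3].

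## VII. Discussion

We have shown that interactions change Mott's law by a power of frequency in the standard model of MBL. The enhancement has the disorder dependence predicted in Ref. [3], and it holds whether or not the infinite chain is localized.

The order $1/\ln(W/J)$ is the best that transitions inside good segments can give. By (5), an edge matrix element larger than $\omega$ has range at most $1+\ln(1/\omega)/\ln(1/\lambda)$. Each eigenstate therefore has at most $2\omega^{-\ln2/\ln(1/\lambda)}$ such transitions. Our constant $c_*$ is very small and has not been optimized, and the threshold on $W/J$ is not explicit.

The theorem is a lower bound on a frequency integral. It does not show that an exponent $\alpha$ exists, and it gives no upper bound on $\sigma$. Thermal inclusions may well contribute more. Renormalization-group studies find that they are fractal and only stretched-exponentially rare [16,17], which would push $\alpha$ toward 1 at very low frequency. That scenario is compatible with (1), and establishing it remains open.

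## Appendix A: Good segments

Applied directly, (4) charges a bond term to two sites and gives only half of the required decay rate. We avoid this loss by inserting $p-1$ uncoupled auxiliary spins, with their own random fields, between neighboring physical sites.

Each bond term then occupies an interval of $p+1$ sites. With $\theta_x=(h_x+1)/2$, the operator $H+N$ plus the auxiliary fields has the form $H'$ up to a constant, with

$$\tilde\gamma=2[\gamma(1+|u|)]^{1/(p+1)} .$$

Put $\lambda_0=\tilde\gamma^{1-\mu'}$. By (4), $b_I=\sum_k\|A_I^{(k)}\|\le C|I|\lambda_0^{|I|}$. This gives $\|\hat O-O\|\le2\sum_{I\ni x}b_I=o(1)$ for $O$ at site $x$.

The Lieb–Robinson iteration [15] bounds $\|[\hat O,O']\|$ by $2\|O'\|\sum\prod2b_I$. The sum runs over chains of successively overlapping intervals that join the two supports. An interval of length $l$ meets at most $2ll'$ intervals of length $l'$. At physical distance $d$ the lengths in a chain total at least $pd$, so the sum is at most $(C\lambda_0)^{pd}$. Taking $p$ large, $\mu'$ small, $\eta'=\eta/p$, and then $\gamma$ small gives (5).

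Decompose $\hat O-O$ into pieces supported within distance $d$, of norms at most $\min\{o(1),2\lambda^d\}$. This shows that its commutators with $H$ and $N$ are $o(1)$. With $O=a_x^\dagger$ we get the first relation in (6), once $U$ is known to diagonalize $H$. We also get $[U^\dagger NU,a_x^\dagger]=a_x^\dagger+o(1)$.

For almost all fields, different sectors of $N$ and of the auxiliary $Z$'s share no eigenvalue, since shifts of the fields move these sectors rigidly. Thus $U$ conjugates each of these conserved quantities to a diagonal operator. For an auxiliary $Z$, that operator is within $o(1)$ of $Z$ and has eigenvalues $\pm1$, so it equals $Z$. For $N$, it is integer-valued, so the commutator relation and its trace force it to equal $N$.

Restricting $U$ to one auxiliary configuration proves Lemma 1. The set of good physical fields is closed, and by compactness $U$ can be chosen measurably on it.

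Finally,

$$\sum_{y\le x}(\tau_y-n_y)=-\sum_{y>x}(\tau_y-n_y).$$

By (5), the left side is within $o(1)$ of an operator on sites $\le x$. The right side is within $o(1)$ of an operator on sites $>x$. This operator is therefore within $o(1)$ of a scalar, and it is traceless. That proves the second relation in (6).

## Appendix B: Cotunneling amplitudes

Put $R_x=(z-[H_{[1,x]},\cdot\,])^{-1}$ and $\mathcal V_x=[V_x,\cdot\,]$, and define

$$\psi_1=R_1a_1^\dagger,\qquad\psi_{x+1}=R_{x+1}\mathcal V_x\psi_x .$$

The resolvent identity gives $(R_x-R_{x-1})a_1^\dagger=\gamma^{x-1}\psi_x$, and hence

$$\mathcal T_{kj}(z)=\gamma^{\ell-1}\langle k|[\psi_\ell,a_\ell]|j\rangle. \tag{B1}$$

Expansions of this kind underlie the operator-growth bounds of Ref. [13]. The leading operator strings below are related to those used in proofs of nonintegrability [14]. Since $\|R_x\|\le1/\operatorname{Im}z$, the upper bound of Lemma 2 follows.

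Now set $z=i$. Let $\Pi_y$ multiply an operator on the left by the projector onto $\tau_y=k_y$, and on the right by the projector onto $\tau_y=j_y$. These are commuting orthogonal projections for $\langle\cdot,\cdot\rangle$. Write

$$\Pi_{<x}=\prod_{y<x}\Pi_y,\qquad\chi_x=\Pi_{<x}\psi_x,\qquad\kappa_x=\|\chi_x\|_2 .$$

We prove by induction, for a small constant $\theta$, that

$$\|\Pi_{<y}\psi_x\|_2\le\theta^{y-x}\kappa_x\quad(y\le x),\qquad\kappa_{x+1}\ge c\,\kappa_x. \tag{B2}$$

The first inequality is trivial at $x=1$, where $\kappa_1\ge c$. Assume it at $x$. Errors below are measured in $\|\cdot\|_2$.

**Commuting the projections.** Call a linear map $\mathsf S$ on operators *based at $x$* if $\|[\Pi_y,\mathsf S]\|\le C\lambda^{x-y}$ for all $y<x$.

By (5), $\mathcal V_x$, $[a_x,\cdot\,]$ and $\mathsf E_{[1,x]}$ are based at $x$. So are $[N_{\le x},\cdot\,]$ and $R_x$. For these two, use that $\tau_y$ commutes with the full $N$ and $H$, and that the omitted terms lie at or beyond $x$.

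Insert $1-\Pi_{<y}=\sum_{y'<y}\Pi_{<y'}(1-\Pi_{y'})$ and use (B2). For $y\le x$,

$$\|\Pi_{<y}\mathsf S(1-\Pi_{<y})\psi_x\|_2\le C\sum_{y'<y}(\lambda/\theta)^{x-y'}\kappa_x=o(1)\kappa_x. \tag{B3}$$

Also $\|[\Pi_{<x},\mathsf S]\|=o(1)$. Together these give

$$\Pi_{<x}\mathsf S\psi_x=\mathsf S\chi_x+o(1)\kappa_x. \tag{B4}$$

Apply this to $R_{x+1}\mathcal V_x$, and then use that $R_{x+1}$ is based at $x+1$:

$$\chi_{x+1}=R_{x+1}\xi+o(1)\kappa_x,\qquad\xi=\Pi_{<x+1}\mathcal V_x\chi_x=\Pi_x\mathcal V_x\chi_x+o(1)\kappa_x. \tag{B5}$$

**The last site.** Suppose that $x$ is not the second site of a move, so $N_{<x}(k)=N_{<x}(j)$. The operator $\psi_x$ is supported on $[1,x]$ and raises $N_{\le x}$ by one. By (B4), $\chi_x$ has both properties up to $o(1)\kappa_x$. By (6), it commutes with $N_{<x}$ to the same accuracy. Hence

$$\chi_x=\Xi\otimes a_x^\dagger+o(1)\kappa_x$$

for some $\Xi$ on $[1,x-1]$. Now

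$$[V_x,a_x^\dagger]=(1-2n_x)a_{x+1}^\dagger+u\,a_x^\dagger n_{x+1}.$$

Up to $o(1)$, $\Pi_x$ equals the corresponding projection for $n_x$. It selects part of the first term if $k_x=j_x$, and the second term if a move starts at $x$. In both cases $\|\xi\|_2\ge c\kappa_x$, because $u\ne0$.

Suppose instead that $x$ is the second site of a move. The preceding step produced an operator of the form $\Xi\otimes n_x$, and $R_x$ preserves this form up to $O(\gamma)$. So $\chi_x=\Xi'\otimes n_x+o(1)\kappa_x$. In

$$[V_x,n_x]=a_xa_{x+1}^\dagger-a_x^\dagger a_{x+1},$$

the projection $\Pi_x$ selects the first term, and again $\|\xi\|_2\ge c\kappa_x$. The errors do not accumulate, since the first case derives the form of $\chi_x$ afresh and the second always follows the first.

**The frequency.** Truncate each term of $H$ using (5). Up to an error of norm $C$, $U^\dagger H_{[1,x+1]}U$ is an operator on $[1,x]$. To the same accuracy, the rest of $D$ is an operator on $(x,\ell]$.

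Taking a partial trace identifies the first operator, up to a constant and a further error $C$, with the diagonal operator $\mathsf E_{[1,x]}D$. The values of the latter at $k$ and $j$ differ by $\Omega_x+O(1)$. Since $\xi$ lies in the range of $\Pi_{<x+1}$ and $|\Omega_x|\le6$,

$$\|[H_{[1,x+1]},\xi]\|_2\le C\|\xi\|_2 .$$

Cauchy–Schwarz then gives

$$\|R_{x+1}\xi\|_2\ \ge\ \frac{\|\xi\|_2^2}{\|\bar z\xi-[H_{[1,x+1]},\xi]\|_2}\ \ge\ c\|\xi\|_2 .$$

With (B5), this proves $\kappa_{x+1}\ge c\kappa_x$.

**Closing the induction.** For $y\le x$, (B2) and (B3) give $\|\Pi_{<y}\psi_{x+1}\|_2\le C\theta^{y-x}\kappa_x$. The constants $c$ and $C$ here do not depend on $\theta$. Choosing $\theta\le c/C$, and then $\gamma$ small, proves the first inequality of (B2) at $x+1$.

At $x=\ell$, apply (B4) to $[a_\ell,\cdot\,]$ and use $[a_\ell^\dagger,a_\ell]=2n_\ell-1$. This gives

$$2^{-\ell/2}|\langle k|[\psi_\ell,a_\ell]|j\rangle|=\|\Pi_{<\ell+1}[\psi_\ell,a_\ell]\|_2\ge c\kappa_\ell\ge c^\ell .$$

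Equation (B1) completes the proof of Lemma 2.

## Appendix C: Accidental degeneracies

Let $k\ne1,2$ be a configuration with empty free sites, having $p$ more particles in $S_+$ than $|1\rangle$. At $v=v_0$ its energy relative to the pair is

$$F=D_k-(1-p)D_1-pD_2 .$$

By (5), the expectation of $n_x$ in each product eigenstate is its l-bit value plus $o(1)$. By the Hellmann–Feynman theorem there is therefore a site $x$ with $|\partial F/\partial h_x|\ge\frac12$. For $p=0$ or $p=1$, take a site where $k$ differs from $1$ or $2$, respectively. For other $p$, take a site where $1$ and $2$ differ.

Fix $x$, $p$ and all other fields. The eigenvalues of the four decoupled segments form at most $\mathsf D$ analytic branches in $h_x$. The Hellmann–Feynman identity holds for every eigenvector, except at finitely many $h_x$.

For each triple of branches, $F$ is an eigenvalue of a matrix of dimension at most $\mathsf D^3$ that is affine in $h_x$. It therefore takes almost every value at most $\mathsf D^3$ times. By a change of variables, the set where $|F|<g$ and $|F'|\ge\frac12$ has measure at most $4g\mathsf D^3$.

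Summing over triples, $p$ and $x$ bounds the probability by $C|\Lambda|^2\mathsf D^6g=C|\Lambda|^2\mathsf D^{-4}$. There are at most $\mathsf D^2$ candidate pairs, so discarding this event does not affect (9).

## Appendix D: Shielding by the buffers

Put $b=20\ell$, so that $L=16b$. Measure depth into each buffer from its inner edge, and give all sites between the buffers depth zero. Let $O(t)$ denote evolution under $H_\Lambda$.

**Light cone.** Suppose the buffers are good and $O$ is supported at depth at most $d$. We claim that $O(t)$ is within $\varepsilon(1+|t|)\|O\|$ of an operator supported at depth at most $d+5b$, where $\varepsilon=CL\lambda^b$.

To see this, conjugate by the two buffer unitaries and truncate with (5). Then $O$ extends to depth $d+b$, and the bonds entering the buffers extend to depth $b$. Each buffer Hamiltonian becomes a sum of diagonal terms of diameter at most $2b+2$.

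The diagonal terms lying entirely beyond depth $d+b$ commute with $O$ and with all other terms. The truncated evolution therefore stays within depth $d+3b+2$. Conjugating back adds at most $b$, and Duhamel's formula bounds the error. This proves the claim.

**A test operator.** Let $\mathsf T=[Y,G_q]$. Since $[Y,\cdot\,]$ is self-adjoint with norm at most one,

$$\langle\mathsf T,f_q(\mathcal L_\Lambda)\mathcal J_\Lambda\rangle=\|G_q\|_2^2,\qquad\|\mathsf T\|_2\le\|G_q\|_2 .$$

Write $f_q(\mathcal L_\Lambda)\mathcal J_\Lambda=\int\hat f_q(t)\mathcal J_\Lambda(t)\,dt$. Here $\int|\hat f_q(t)|(1+|t|)^p\,dt\le C2^{pq}$ for $p\le2$.

Apply the claim twice to $[Y,\mathcal J_\Lambda(t)]=[Y(-t),\mathcal J_\Lambda](t)$. This shows that $\mathsf T$ is within $CL\varepsilon2^q$ of an operator at depth at most $10b+1$. Also $\|\mathsf T\|\le CL$.

Let $V_\partial$ be the two bonds that join the cell to the rest of the chain. Since $15b+1<L$, a third application of the claim gives

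$$\|[V_\partial,\mathsf T(t)]\|\le CL\varepsilon(2^q+|t|).$$

**Summing over cells.** For different cells these commutators are traceless and have disjoint supports, so they are orthogonal. Duhamel's formula gives

$$\Big\|\sum_{\rm cells}\big[f_q(\mathcal L)-f_q(\mathcal L_\Lambda)\big]\mathsf T\Big\|_2\le CL\varepsilon\,2^{2q}\sqrt M .$$

The same argument bounds $\|[f_q(\mathcal L)-f_q(\mathcal L_\Lambda)]Y\|$ by $C\varepsilon2^{2q}$, as used in Sec. VI.

Every bond current that is not contained in $\Lambda$ is orthogonal to all operators on $\Lambda$. Also $\|\mathcal J\|_2\le\sqrt M$, and the operators $\mathsf T$ of different cells are orthogonal. With $\mathsf T_{\rm tot}=\sum_{\rm cells}\mathsf T$,

$$\|f_q(\mathcal L)\mathcal J\|_2^2\ \ge\ 2\operatorname{Re}\langle\mathsf T_{\rm tot},f_q(\mathcal L)\mathcal J\rangle-\|\mathsf T_{\rm tot}\|_2^2\ \ge\ \sum_{\rm cells}\|G_q\|_2^2-CML\varepsilon2^{2q}.$$

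Finally $2^{2q}\le4\gamma^{-4\ell}$ and $\lambda^b=\gamma^{20(1-\mu)\ell}$, which gives (13).
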